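\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bra}{\langle\,|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}

\title{Combinatorial Conversion and Moment Bisimulation,\\ One Pure State at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give an elementary proof of the Combinatorial Conversion Theorem of Behr, Danos and Garnier, which derives a partial differential equation for the moment generating function of a polynomially jump-closed family of observables of a stochastic rewriting system. On a single pure state, the nested commutators in the hypothesis are just powers of the jump of the observables, and the theorem reduces to the addition law for the scalar exponential. The proof takes a few lines, covers countable families and unbounded jumps, and uses neither operator conjugation nor any theorem on rule algebras. The same observation proves the Discrete Moment Bisimulation Theorem by counting injections. As supplements, we show that polynomial jump-closure implies lumpability, and that the equation, originally a formal one, holds with true time derivatives for non-explosive chains with locally bounded moments.
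\end{abstract}

\section{Introduction}

A stochastic rewriting system is a continuous-time Markov chain whose states are graph-like objects and whose transitions are applications of rewriting rules. Its state space is usually too large to work with, so one follows the numbers of occurrences of selected patterns, called \emph{observables}. Behr, Danos and Garnier~\cite{BDG} introduced a condition on a family of observables, \emph{polynomial jump-closure}, under which its \emph{exponential moment generating function} (EMGF) obeys a closed partial differential equation. This is their \emph{Combinatorial Conversion Theorem}. Their \emph{Discrete Moment Bisimulation Theorem} gives conditions under which the equation is that of a chemical reaction system.

In this paper, we prove both theorems from one remark. If $\ket{X}$ is an eigenvector of an operator $A$ with eigenvalue $a$, then
\[
  (AB-BA)\ket{X}=(A-a)B\ket{X}\qquad\text{for every operator $B$}\,.
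\]
Pure states are eigenvectors of all observables. On a pure state, commutators with observables can therefore be replaced by multiplication with numbers, and no noncommutative calculation remains.

\subsection{Relation to previous work}

The original proof has two stages. First, the generator is conjugated by the exponential of the observables and expanded with a Baker--Campbell--Hausdorff type formula, which gives an intermediate evolution equation in terms of nested commutators~\cite[Thm.~3.24]{BDG}. That equation is then converted term by term~\cite[Thm.~4.2]{BDG}. The restatement in~\cite{Behr21} keeps these two stages, and~\cite{BKAM} extends the commutator calculus to rules with application conditions. Our proof has a single stage, with no intermediate equation and no conjugation formula. The original proof of the bisimulation theorem~\cite[Thm.~5.2]{BDG} uses creation and annihilation operators, their commutation relations and a normal-ordering identity. We need none of these.

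The idea of finding the equation for a generating function by conditioning on the present state is classical. It goes back to Bartlett~\cite{Bartlett}, and is known from Bailey's book~\cite{Bailey} as the \emph{random-variable technique}. Our contribution is to observe that polynomial jump-closure is exactly the hypothesis this technique needs, although the states are now graphs and the observables do not determine them. Within rewriting theory, Danos, Heindel, Honorato-Zimmer and Stucki~\cite{DHHS} treat observables as functions of the state in order to derive equations for their means. The closest recent work is that of Friedrichs, Jordon, Kol\v{c}\'ak and Merkle~\cite{FJKM}, who obtain EMGF equations from \emph{finite event models}, that is, from finitely many constant jumps with polynomial rates. This is a sufficient condition for polynomial jump-closure. Our proof needs no decomposition into events, and Section~\ref{sec:example} gives a case of the theorem in which no finite one exists.

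\subsection{Overview of results and plan of the paper}

Section~\ref{sec:blueprint} recalls Bartlett's calculation for one reaction, and Section~\ref{sec:framework} fixes the setting. The Combinatorial Conversion Theorem is proved in Section~\ref{sec:CC} (Theorem~\ref{thm:CCT}) and the Discrete Moment Bisimulation Theorem in Section~\ref{sec:MB} (Theorem~\ref{thm:DMB}). Both are proved in their original generality, and no result of~\cite{BDG} is used. Proposition~\ref{prop:real} on true time derivatives, Corollary~\ref{cor:lump} on lumpability and the case study of Section~\ref{sec:example} are additions, on which the two proofs do not depend.

\section{The blueprint for the proof: chemical reactions in the language of Bartlett}
\label{sec:blueprint}

Write $(x)_k:=x(x-1)\cdots(x-k+1)$ for the falling factorial. A reaction with base rate $\kappa$ that consumes $k$ particles and produces $k+\eta$ takes the particle number from $x$ to $x+\eta$ at rate $\kappa\,(x)_k$. In state $x$, the expected rate of change of $e^{\lambda x}$ is thus
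\[
  \kappa\,(x)_k\bigl(e^{\lambda(x+\eta)}-e^{\lambda x}\bigr)
  =\kappa\,(e^{\lambda\eta}-1)\,(x)_k\,e^{\lambda x}
  =\kappa\,(e^{\lambda\eta}-1)\,(\partial_\lambda)_k\,e^{\lambda x}\,.
\]
The differential operator on the right does not depend on $x$, so averaging over $x$ gives a closed equation for the EMGF. All that was needed is that the rate-weighted powers of the jump, here $\kappa\,\eta^n(x)_k$, are polynomials in $x$. We shall see that polynomial jump-closure says the same thing.

\section{Stochastic mechanics for DPO rewriting, in coordinates}
\label{sec:framework}

\subsection{Rules, observables and Hamiltonians}

As in~\cite{BDG}, we consider double-pushout (DPO) rewriting in a finitary adhesive, extensive category $\mathbf{C}$ with a countable set $S$ of isomorphism classes of objects. Each $X\in S$ labels a basis vector $\ket{X}$, called a \emph{pure state}, and $\bra$ is the linear functional equal to $1$ on every pure state.

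A \emph{rule} $r=(R\hookleftarrow K\hookrightarrow L)$ has input $L$ and output $R$. A monomorphism $m:L\hookrightarrow X$ is an \emph{admissible match} if $K\hookrightarrow L\hookrightarrow X$ has a pushout complement. Gluing $R$ to that complement along $K$ gives an object $r_m(X)$. The rule acts by the finite sum
\[
  \rho(r)\ket{X}:=\sum_{m\text{ admissible}}\ket{r_m(X)}\,.
\]
The rule $(L\hookleftarrow K\hookrightarrow L)$ has the same admissible matches as $r$, and it puts back what it removes. Its operator, denoted $\bO(r)$, therefore multiplies $\ket{X}$ by the number of admissible matches of $r$ in $X$. We extend $\rho$ and $\bO$ to finite linear combinations $h$ of rules, and call the operators $\bO(h)$ \emph{observables}. A \emph{stochastic rewriting system} is the Markov chain with generator, or \emph{Hamiltonian},
\[
  H=\sum_{j\in\cJ}\kappa_j\bigl(\rho(h_j)-\bO(h_j)\bigr)\,,\qquad \cJ\text{ finite}\,.
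\]
Its matrix entry $H_{Y,X}\geq 0$, for $Y\neq X$, is the rate of the transition from $X$ to $Y$.

Fix an at most countable family $O=(O_i)_{i\in\cI}$ of observables. (In~\cite{BDG} they are taken to be connected, which we do not require.) The conversion theorem uses only two features of this setting, both evident from the definitions:
\begin{itemize}
\item[(A)] $H\ket{X}$ is a finite linear combination of pure states, and $\bra H\ket{X}=0$;
\item[(B)] $O_i\ket{X}=\omega_i(X)\ket{X}$ for real numbers $\omega_i(X)$.
\end{itemize}
We write $\omega(X):=(\omega_i(X))_{i\in\cI}$.

\subsection{Exponential moment generating functions}

Let $\lambda=(\lambda_i)_{i\in\cI}$ be formal variables, and put $\lambda\cdot O:=\sum_i\lambda_iO_i$. Multi-indices have finite support, and identities between power series in $\lambda$ are read coefficient by coefficient. If $\ket{\Psi(t)}=\sum_X\psi_X(t)\ket{X}$ is the distribution of the chain at time $t$, the EMGF is
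\[
  M(t;\lambda):=\bra e^{\lambda\cdot O}\ket{\Psi(t)}=\sum_{X\in S}\psi_X(t)\,e^{\lambda\cdot\omega(X)}\,.
\]
It is defined when all joint moments of the observables exist.

The evolution equations of~\cite{BDG} are \emph{formal}: the time derivative is passed through the sum over states and evaluated by the master equation $\frac{d}{dt}\ket{\Psi(t)}=H\ket{\Psi(t)}$. In a formal evolution equation, then,
\begin{equation}\label{eq:formal}
  \partial_tM(t;\lambda)\quad\text{stands for}\quad
  \sum_{X\in S}\psi_X(t)\,\bra e^{\lambda\cdot O}H\ket{X}\,.
\end{equation}
This is the literal derivative if $\ket{\Psi(0)}$ has finite support and $\ket{\Psi(t)}=e^{tH}\ket{\Psi(0)}$ is read as a formal series in $t$. Real times are treated in Section~\ref{sec:real}.

\section{Combinatorial conversion on pure states}
\label{sec:CC}

Write $\ad_A(B):=[A,B]=AB-BA$.

\begin{defi}[{\cite[Def.~4.1]{BDG}}]
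The family $O$ is \emph{polynomially jump-closed} for $H$ if, for every $n\geq 1$,
\begin{equation}
  \bra \ad_{\lambda\cdot O}^{\,n}(H)=\bra P_n(\lambda;O)\,,\tag*{\textsf{(PJC)}}
\end{equation}
where $P_n(\lambda;x)$ is a series in $\lambda$ whose coefficients are polynomials in $x=(x_i)_{i\in\cI}$.
\end{defi}

The left side is homogeneous of degree $n$ in $\lambda$, so we may take $P_n$ to be so too. By (A), the condition also holds for $n=0$ with $P_0:=0$. Put
\begin{equation}\label{eq:D}
  D(\lambda;x):=\sum_{n\geq0}\frac{P_n(\lambda;x)}{n!}\,,\qquad
  \bD:=D(\lambda;\partial_\lambda)\,,
\end{equation}
with all derivatives placed to the right of the variables $\lambda_i$. This is the operator of~\cite[Thm.~4.2]{BDG}, obtained there by substituting $\partial_{\lambda_i}$ for $O_i$ in $\bra e^{\ad_{\lambda\cdot O}}H$ and removing the bra. For any power series $F$, each coefficient of $\bD F$ is a finite linear combination of coefficients of $F$. Hence $\bD$ is well defined and commutes with coefficientwise convergent sums. If the observables satisfy polynomial relations, the $P_n$ are not unique, and any choice will do.

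\begin{thm}[The Combinatorial Conversion Theorem]\label{thm:CCT}
Let $O$ be polynomially jump-closed for $H$. Then every pure state satisfies
\begin{equation}\label{eq:pure}
  \bra e^{\lambda\cdot O}H\ket{X}=\bD\,e^{\lambda\cdot\omega(X)}\,,
\end{equation}
and the EMGF satisfies the formal evolution equation
\begin{equation}\label{eq:PDE}
  \partial_tM(t;\lambda)=\bD\,M(t;\lambda)\,.
\end{equation}
\end{thm}

\begin{proof}
Fix $X$, and put $x:=\omega(X)$, $A:=\lambda\cdot O$ and $a:=\lambda\cdot x$. Since $A\ket{X}=a\ket{X}$, we have $[A,B]\ket{X}=(A-a)B\ket{X}$ for every $B$. Iterating,
\begin{equation}\label{eq:jump}
  \bra\ad_A^{\,n}(H)\ket{X}=\bra(A-a)^nH\ket{X}=\sum_Y H_{Y,X}\bigl(\lambda\cdot\omega(Y)-a\bigr)^n\,.
\end{equation}
By \textsf{(PJC)}, this finite sum equals $P_n(\lambda;x)$. Therefore
\[
  \bra e^{A}H\ket{X}
  =\Bigl(\sum_Y H_{Y,X}\,e^{\lambda\cdot\omega(Y)-a}\Bigr)e^{a}
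  =D(\lambda;x)\,e^{a}
  =\bD\,e^{a}\,,
\]
the last step because $\partial_{\lambda_i}e^a=x_ie^a$. This is~\eqref{eq:pure}. Multiplying by $\psi_X(t)$ and summing over $X$ gives~\eqref{eq:PDE}.
\end{proof}

\begin{rem}
By~\eqref{eq:jump}, polynomial jump-closure says precisely that \emph{the rate-weighted moments of the jump $\omega(Y)-\omega(X)$ are polynomials in $\omega(X)$}. The proof also reverses. If~\eqref{eq:pure} holds for some $D$ with polynomial coefficients, then dividing by $e^a$ and taking the part of degree $n$ in $\lambda$ gives \textsf{(PJC)}.
\end{rem}

\subsection{A supplement: true time derivatives}
\label{sec:real}

The theorem of~\cite{BDG} has now been proved. We add a result that replaces the convention~\eqref{eq:formal} by an ordinary derivative. Its proof is the standard combination of stopping with a bound on a higher moment; compare~\cite[Sec.~2.1]{CKT} and~\cite{Rathinam}.

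\begin{prop}\label{prop:real}
Let $O$ be polynomially jump-closed for $H$. Suppose that the chain started from $\ket{\Psi(0)}$ does not explode, and that each joint moment of $O$ is bounded on bounded time intervals. Then each coefficient of $M(t;\lambda)$ is continuously differentiable in $t$, and~\eqref{eq:PDE} holds with the ordinary derivative.
\end{prop}

\begin{proof}
By linearity we may assume that $\ket{\Psi(0)}$ has total mass $1$. Let $(X_t)$ be the chain, let $\cP$ be the algebra of polynomials in the functions $\omega_i$, and put $(Qf)(X):=\sum_YH_{Y,X}f(Y)$. Comparing coefficients in~\eqref{eq:pure} shows that $Q\cP\subseteq\cP$. For $f\in\cP$, the mean $\bE|f(X_t)|\leq 1+\bE f(X_t)^2$ is locally bounded in $t$.

Choose finite sets $S_N$ increasing to $S$, and let $\tau_N$ be the first time at which the chain is outside $S_N$. Started in $S_N$ and stopped at $\tau_N$, the chain has finitely many states by (A). Started elsewhere, it is stopped at once. The integrated master equation for finite chains thus gives, for $f\in\cP$,
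\[
  \bE f(X_{t\wedge\tau_N})=\bE f(X_0)+\bE\int_0^{t\wedge\tau_N}(Qf)(X_s)\,ds\,.
\]
Applied to $f^2$, this bounds $\bE f(X_{t\wedge\tau_N})^2$ uniformly in $N$, so the variables $f(X_{t\wedge\tau_N})$ are uniformly integrable. By non-explosion, almost surely $\tau_N>t$ for all large $N$. Letting $N\to\infty$, with dominated convergence on the right, we get
\[
  \bE f(X_t)=\bE f(X_0)+\int_0^t\bE(Qf)(X_s)\,ds\,.
\]
So $\bE f(X_t)$ is continuous for every $f\in\cP$. This applies to $Qf$ as well, whence $\frac{d}{dt}\bE f(X_t)=\bE(Qf)(X_t)$. For monomials $f$, this identifies the two expressions in~\eqref{eq:formal}, and Theorem~\ref{thm:CCT} finishes the proof.
\end{proof}

The hypothesis on moments is necessary for the conclusion, since continuous functions are locally bounded. Non-explosion cannot be omitted either.

\begin{exa}
Start with one white and two black vertices, run the reaction that turns two black vertices into three, and observe the number of white vertices. Then $\bD=0$ and all moments are bounded. However, the chain explodes because $\sum_{n\geq2}1/(n(n-1))<\infty$. In the minimal-process semantics of~\cite{BDG}, $M(t;\lambda)=e^{\lambda}\Pr(\text{no explosion by time }t)$, which is not constant in $t$.
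\end{exa}

\section{Moment bisimulation}
\label{sec:MB}

\begin{defi}[{\cite[Def.~5.1]{BDG}}]
Two systems with polynomially jump-closed families of observables are \emph{moment bisimilar}, via a bijection of these families, if their operators~\eqref{eq:D} coincide once corresponding observables are assigned the same formal variable. Where the $P_n$ are not unique, we ask this for some choice of them.
\end{defi}

For a multi-index $k$, put $(x)_k:=\prod_i(x_i)_{k_i}$. The signed Stirling numbers of the first kind are by definition the coefficients of falling factorials, so $(x)_k=\sum_{n\leq k}s_1(k,n)x^n$. Condition (ii) below is thus the Stirling sum condition of~\cite[Thm.~5.2]{BDG}. We write $\bullet^k$ for the edgeless graph with $k_i$ vertices of color $i$, having identified the set of colors with $\cI$ through an arbitrary bijection.

\begin{thm}[Discrete Moment Bisimulation]\label{thm:DMB}
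Let $H=\sum_{j\in\cJ}\kappa_j(\rho(h_j)-\bO(h_j))$. Suppose that for each $j$ there are $\eta_j=(\eta_{ij})_i\in\bZ^{\cI}$, $k_j\in\bZ_{\geq0}^{\cI}$ and $\alpha_j\in\bR$ with
\begin{equation}
  \text{\upshape(i)}\ \ [O_i,\rho(h_j)]=\eta_{ij}\,\rho(h_j)\ \text{ for all }i\,,\qquad
  \text{\upshape(ii)}\ \ \bra\rho(h_j)=\alpha_j\,\bra(O)_{k_j}\,.
  \tag*{\textsf{\upshape(DMB)}}
\end{equation}
Consider the system on edgeless colored graphs\footnote{As in~\cite{BDG}, the statement presupposes that this system exists: $\alpha_j\geq0$, and $k_j$ and $k_j+\eta_j$ are finitely supported and non-negative. Non-negativity of $k_j+\eta_j$ is not automatic. For the rule that deletes an isolated directed $2$-cycle, and the observable that counts its matches, $k=1$ and $\eta=-2$.}
\[
  H_{\mathrm{discr}}:=\sum_{j\in\cJ}\alpha_j\kappa_j\bigl(\rho(\tilde h_j)-\bO(\tilde h_j)\bigr)\,,\qquad
  \tilde h_j:=\bigl(\bullet^{k_j+\eta_j}\hookleftarrow\emptyset\hookrightarrow\bullet^{k_j}\bigr)\,,
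\]
and let $\hat n_i$ count the vertices of color $i$. Then $(H,O)$ and $(H_{\mathrm{discr}},\hat n)$ are polynomially jump-closed and moment bisimilar via $O_i\mapsto\hat n_i$, with common operator
\[
  \bD=\sum_{j\in\cJ}\alpha_j\kappa_j\,(e^{\lambda\cdot\eta_j}-1)\,(\partial_\lambda)_{k_j}\,.
\]
\end{thm}

\begin{proof}
We show that both systems satisfy \textsf{(PJC)} with
\[
  P_n(\lambda;x)=\sum_j\alpha_j\kappa_j\,(\lambda\cdot\eta_j)^n\,(x)_{k_j}\qquad(n\geq1)\,.
\]
Diagonal operators commute, so (i) gives $\ad_{\lambda\cdot O}^{\,n}(H)=\sum_j\kappa_j(\lambda\cdot\eta_j)^n\rho(h_j)$. Applying $\bra$ and (ii) proves the claim for $H$.

In the state $\bullet^x$, the admissible matches of $\tilde h_j$ are the color-preserving injections $\bullet^{k_j}\hookrightarrow\bullet^x$. There are $(x)_{k_j}$ of them, and each changes $x$ by $\eta_j$. So for $H_{\mathrm{discr}}$ the last sum in~\eqref{eq:jump} equals $P_n(\lambda;x)$. As~\eqref{eq:jump} uses only (A) and (B), this proves the claim for $H_{\mathrm{discr}}$.
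\end{proof}

Working with pure states also shows what moment bisimilarity means for the transition rates.

\begin{cor}\label{cor:lump}
Let $(H,O)$ and $(H',O')$ be moment bisimilar, and let $X,X'$ be states of the two systems with $\omega(X)=\omega'(X')$. Then, for every $y\in\bR^{\cI}$,
\[
  \sum_{Y:\;\omega(Y)=y}H_{Y,X}=\sum_{Y':\;\omega'(Y')=y}H'_{Y',X'}\,.
\]
\end{cor}

\begin{proof}
By~\eqref{eq:pure}, the finite sums $\sum_YH_{Y,X}e^{\lambda\cdot\omega(Y)}$ and $\sum_{Y'}H'_{Y',X'}e^{\lambda\cdot\omega'(Y')}$ are equal. Distinct exponentials $e^{\lambda\cdot y}$ are linearly independent, so we may compare their coefficients.
\end{proof}

When the two systems are the same, this is the rate criterion for \emph{ordinary lumpability} (cf.\ \cite{KS,Buchholz}). Every polynomially jump-closed family therefore defines a lumping of the generator, whose blocks are the level sets of $\omega$.

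\section{Application example case study: a loop growth model}
\label{sec:example}

We illustrate the theorem in a case with infinitely many observables and unbounded jumps. Work with finite directed multigraphs, and let $B_k$ be the graph with one vertex and $k$ loops. The only rule, $(B_1\hookleftarrow B_0\hookrightarrow B_0)$, adds a loop to a vertex at rate $1$. For $k\geq0$, let $O_k$ count the embeddings of $B_k$. If $\ell_v$ is the number of loops at the vertex $v$, then
\[
  \omega_k(X)=\sum_{v\in X}(\ell_v)_k\,.
\]
Adding a loop to a vertex with $\ell$ loops leaves $\omega_0$ unchanged, and for $k\geq1$ it increases $\omega_k$ by $(\ell+1)_k-(\ell)_k=k(\ell)_{k-1}$. In particular $\omega_2$ jumps by $2\ell$, so no finite list of constant jumps describes the system.

Summing~\eqref{eq:jump} over $n$ with weights $1/n!$ gives
\[
  \bra\bigl(e^{\ad_{\lambda\cdot O}}H\bigr)\ket{X}=\sum_{v\in X}g(\ell_v)\,,\qquad
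  g(\ell):=\exp\Bigl(\sum_{k\geq1}k\,\lambda_k\,(\ell)_{k-1}\Bigr)-1\,.
\]
The coefficient in $g$ of each monomial in $\lambda$ is a polynomial in $\ell$. Let $\Delta$ be the forward difference in $\ell$. Newton's formula $g(\ell)=\sum_k(\Delta^kg)(0)\,(\ell)_k/k!$ is then a finite sum in each coefficient, and it expresses $\sum_vg(\ell_v)$ linearly in the $\omega_k(X)$. Hence \textsf{(PJC)} holds, and
\[
  \bD=\sum_{k\geq0}\frac{(\Delta^kg)(0)}{k!}\,\partial_{\lambda_k}
  =(e^{\lambda_1}-1)\,\partial_{\lambda_0}+e^{\lambda_1}(e^{2\lambda_2}-1)\,\partial_{\lambda_1}+\cdots\,.
\]
From a pure initial state, each $\ell_v$ grows as a Poisson process, so Proposition~\ref{prop:real} applies. As a check, the terms of~\eqref{eq:PDE} linear in $\lambda$ read $\frac{d}{dt}\bE\,\omega_k(X_t)=k\,\bE\,\omega_{k-1}(X_t)$ for $k\geq 1$. This agrees with the factorial moments $t^k$ of a Poisson process.

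\section{Conclusion and outlook}

Polynomial jump-closure is a condition on the moments of a single jump. Once it is read in this way, combinatorial conversion is Bartlett's calculation on one pure state, and discrete moment bisimulation is a comparison of jumps and rates. Since the proof of Theorem~\ref{thm:CCT} uses only (A) and (B), it applies unchanged to sesqui-pushout rewriting, to rules with application conditions, and to any set of states closed under the transitions. Rule algebras remain useful for \emph{verifying} the closure condition without enumerating states, as in~\cite{BDG,FJKM}. It would be interesting to find equally local criteria for the two analytic hypotheses of Proposition~\ref{prop:real}.

\end{document}
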